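\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Mod}{Mod}

\title{A short proof of Birman's conjecture on singular braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birman conjectured, and Paris proved, that the desingularization map
$\eta\colon SB_n\to\Z[B_n]$ is injective. We give a short proof. The pure
braid group acts by signed permutations on the curves that enclose two given
punctures of the disk. For this action, no operator $T-1$, with $T$ a Dehn
twist around two punctures, can turn a combination of at least two curves
into a combination of fewer than two. The theorem follows from this
observation. The same argument applies to Artin groups of type FC.
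\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be the braid group on $n\ge2$ strings, let
$\sigma_1,\dots,\sigma_{n-1}$ be its Artin generators, and let $PB_n$ be the
subgroup of pure braids. If the strings are permitted to have finitely many
transverse double points, one obtains the \emph{singular braid monoid} $SB_n$
of Baez \cite{Bae} and Birman \cite{Bir}. By \cite{Bir}, it is obtained from
$B_n$ by adjoining monoid generators $\tau_1,\dots,\tau_{n-1}$ subject to
\[
\begin{array}{cl}
\sigma_i\tau_j=\tau_j\sigma_i,\quad \tau_i\tau_j=\tau_j\tau_i
  &\text{if } |i-j|\ne1,\\[2pt]
\sigma_i\sigma_j\tau_i=\tau_j\sigma_i\sigma_j &\text{if } |i-j|=1.
\end{array}
\]
The \emph{desingularization map} $\eta\colon SB_n\to\Z[B_n]$ is the
multiplicative map which is the identity on $B_n$ and sends $\tau_i$ to
$\sigma_i-\sigma_i^{-1}$. It underlies the definition of the Vassiliev
invariants of braids.

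Birman \cite{Bir} conjectured that $\eta$ is injective. This was established
for at most three double points by Zhu \cite{Zhu}, for three strings by
J\'arai \cite{Jar} and by Dasbach and Gemein \cite{DG}, and in general by
Paris \cite{Par1}. Our aim is to give a simpler proof of Paris's theorem.

\begin{thm}[Paris]\label{main}
For every $n\ge2$, the map $\eta\colon SB_n\to\Z[B_n]$ is injective.
\end{thm}

As Zhu showed \cite{Zhu}, this implies that singular braids are separated by
Vassiliev invariants.

We view $B_n$ as the mapping class group of a closed disk $D\subset\mathbb C$
with punctures $1,\dots,n$, where $\sigma_i$ is the half twist along
$[i,i+1]$. In this paper a \emph{curve} is an isotopy class of simple closed
curves enclosing exactly two punctures, and $\CC$ is the set of curves. Let
$c_i$ be the curve that surrounds $[i,i+1]$. We write $T_c\in PB_n$ for the
Dehn twist about $c\in\CC$, so that $T_{c_i}=\sigma_i^2$. Two curves $a,b$
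\emph{cross} if their geometric intersection number $i(a,b)$ is positive.
They are \emph{disjoint} if they are distinct and do not cross. We use four
standard facts.
\begin{itemize}
\item[(C1)] $B_n$ is transitive on curves and on ordered pairs of disjoint
curves, and $gT_cg^{-1}=T_{g(c)}$ for $g\in B_n$
\cite[Sections 1.3 and 3.3]{FM}.
\item[(C2)] If $a$ and $b$ do not cross, then $T_a(b)=b$. If they cross, then
the curves $T_a^j(b)$, $j\in\Z$, are pairwise distinct, because
$i(T_a^j(b),b)=|j|\,i(a,b)^2$ \cite[Proposition 3.2]{FM}.
\item[(C3)] Disjoint curves enclose different pairs of punctures. (Otherwise
they would cobound an unpunctured annulus and be equal.)
\item[(C4)] For a pair $P$ of punctures, the linking number of the two
corresponding strings is a homomorphism $\lk_P\colon PB_n\to\Z$. Its value on
$T_a$ is $1$ if $a$ encloses $P$, and $0$ otherwise.
\end{itemize}

The main step is the following divisibility statement.

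\begin{thm}\label{key}
Let $a_1,\dots,a_m,c\in\CC$, and suppose that
\[
(T_{a_1}-1)\cdots(T_{a_m}-1)\in\Z[PB_n]\,(T_c-1).
\]
Then there is an index $k$ such that $a_k=c$ and $a_{k+1},\dots,a_m$ are all
disjoint from $c$.
\end{thm}

In Section 2 we deduce Theorem \ref{main} from Theorem \ref{key}. The use of
the elements $\sigma_i\tau_i$, the degree argument, and the plan of removing
one factor at a time are taken from \cite{Par1}, where linking numbers also
appear, through $H_1(PB_n)$. The new part is the proof of Theorem \ref{key}
in Section 3, which counts the terms of a vector in a signed permutation
module. It replaces Sections 3--5 of \cite{Par1}, that is, the comparison of
sums of subwords in a graph monoid, the combing of $PB_n$, the Magnus-type
expansion, and the analysis of fixed elements of free group automorphisms.
Like Paris, we need a lemma of Fenn, Rolfsen and Zhu \cite{FRZ}. We need only
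an easy case of it, which we prove in Section 4.

Analogues of Theorem \ref{main} are known for closed oriented surfaces of
positive genus \cite{Par2}, for right-angled Artin groups \cite{GP}, and for
dihedral Artin groups \cite{Eas,Ant}. See \cite{JM} for the state of the
question for Artin groups. In Section 5, which plays no part in the proof of
Theorem \ref{main}, we observe that our argument covers all Artin groups of
type FC.

\section{Theorem \ref{key} implies Theorem \ref{main}}

The next lemma is contained in \cite[Theorem 7.1]{FRZ}. It is proved in
Section 4.

\begin{lem}\label{stab}
A braid that fixes $c_1$ commutes with $\sigma_1$ and with $\tau_1$.
\end{lem}

Hence we may attach a singular braid to each curve $c$ by setting
\[
\delta_c=g\,\sigma_1\tau_1\,g^{-1},
\qquad\text{where $g\in B_n$ is any braid with } g(c_1)=c.
\]

\begin{lem}\label{delta}
Let $a,b,c\in\CC$ and $g\in B_n$.
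\begin{enumerate}
\item $g\delta_cg^{-1}=\delta_{g(c)}$ and $\eta(\delta_c)=T_c-1$.
\item $\delta_{c_i}=\sigma_i\tau_i$ for all $i$.
\item If $a$ and $b$ are disjoint, then $\delta_a\delta_b=\delta_b\delta_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition and (C1), since
$\eta(\sigma_1\tau_1)=\sigma_1^2-1$. The braid $\sigma_i\sigma_{i+1}$ takes
$c_i$ to $c_{i+1}$ and conjugates $\sigma_i\tau_i$ to
$\sigma_{i+1}\tau_{i+1}$, so (2) follows by induction on $i$. In (3) we may
assume, by (C1) and (1), that $(a,b)=(c_1,c_3)$. The defining relations show
that $\sigma_1\tau_1$ and $\sigma_3\tau_3$ commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Grade $\Z[B_n]$ by $\deg\sigma_i=1$. Every $T_c$ has degree $2$. So, for
$x\ne0$ in $\Z[B_n]$, the lowest homogeneous component of $x(T_c-1)$ is the
negative of that of $x$. In particular, $T_c-1$ can be cancelled on the
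right.

By Lemma \ref{delta}(1) and (2), each $\gamma\in SB_n$ can be written as
$\beta\,\delta_{a_1}\cdots\delta_{a_m}$ with $\beta\in B_n$ and $m\ge0$. The
lowest component of $\eta(\gamma)=\beta(T_{a_1}-1)\cdots(T_{a_m}-1)$ is
$\pm\beta$, so $\eta(\gamma)$ determines $\beta$. It therefore suffices to
show that
\begin{equation}\label{equal}
(T_{a_1}-1)\cdots(T_{a_m}-1)=(T_{b_1}-1)\cdots(T_{b_l}-1)
\end{equation}
implies $\delta_{a_1}\cdots\delta_{a_m}=\delta_{b_1}\cdots\delta_{b_l}$.

We use induction on $m+l$, the case $m=l=0$ being trivial. By symmetry we may
assume $l\ge1$. Put $c=b_l$. Theorem \ref{key} provides an index $k$ such
that $a_k=c$ and $a_{k+1},\dots,a_m$ are disjoint from $c$. By Lemma
\ref{delta}(3),
\[
\delta_{a_1}\cdots\delta_{a_m}=\alpha\,\delta_c,\qquad\text{where }
\alpha=\delta_{a_1}\cdots\delta_{a_{k-1}}\delta_{a_{k+1}}\cdots\delta_{a_m}.
\]
Put $\alpha'=\delta_{b_1}\cdots\delta_{b_{l-1}}$. Then \eqref{equal} reads
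$\eta(\alpha)(T_c-1)=\eta(\alpha')(T_c-1)$, so $\eta(\alpha)=\eta(\alpha')$.
By induction $\alpha=\alpha'$, and hence $\alpha\delta_c=\alpha'\delta_c$.
\end{proof}

\section{Proof of Theorem \ref{key}}

Let $P$ be the pair of punctures enclosed by $c$. Let $V$ be the free abelian
group with one basis element $[b]$ for each curve $b$ that encloses $P$. Pure
braids permute these curves, and we make $V$ a $\Z[PB_n]$-module by
\[
g\cdot[b]=\chi(g)\,[g(b)],\qquad\text{where }
\chi(g)=\prod_{Q\ne P}(-1)^{\lk_Q(g)}.
\]
By (C4), $\chi(T_a)=1$ if $a$ encloses $P$, and $\chi(T_a)=-1$ otherwise. For
$x\in V$, let $\supp x$ be the finite set of curves that have a nonzero
coefficient in $x$.

\begin{lem}\label{support}
Let $a\in\CC$, $x\in V$, and $y=(T_a-1)\cdot x$.
\begin{enumerate}
\item If $a$ crosses some curve of $\supp x$, then $|\supp y|\ge2$.
\item If $a$ crosses no curve of $\supp x$, and $\supp x$ contains a curve
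other than $a$, then $y=-2x$.
\end{enumerate}
In particular, $|\supp x|\ge2$ implies $|\supp y|\ge2$.
\end{lem}

\begin{proof}
(1) Suppose that $a$ crosses $b\in\supp x$. By (C2), the curves
$b_j=T_a^j(b)$, $j\in\Z$, are pairwise distinct. If $x_j$ is the coefficient
of $[b_j]$ in $x$, then its coefficient in $y$ is $\chi(T_a)x_{j-1}-x_j$. Let
$p$ be the least and $q$ the greatest index $j$ with $x_j\ne0$. Then $b_p$
and $b_{q+1}$ are two different elements of $\supp y$.

(2) Some curve of $\supp x$ is disjoint from $a$. That curve encloses $P$, so
by (C3) the curve $a$ does not, and $\chi(T_a)=-1$. By (C2), $T_a$ fixes
every curve of $\supp x$. Thus $T_a\cdot x=-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Since $T_c\cdot[c]=[c]$, the hypothesis gives
\begin{equation}\label{zero}
(T_{a_1}-1)\cdots(T_{a_m}-1)\cdot[c]=0.
\end{equation}
By Lemma \ref{support}(2), a factor $T_a-1$ with $a$ disjoint from $c$
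multiplies $[c]$ by $-2$. So not all of the $a_j$ are disjoint from $c$. Let
$k$ be the greatest index such that $a_k$ is not disjoint from $c$. Then
\[
(T_{a_{k+1}}-1)\cdots(T_{a_m}-1)\cdot[c]=(-2)^{m-k}[c].
\]
Suppose that $a_k$ crosses $c$. By Lemma \ref{support}, applying $T_{a_k}-1$
produces a vector whose support has at least two elements, and each of the
remaining factors preserves this property. This contradicts \eqref{zero}.
Hence $a_k=c$.
\end{proof}

\section{Proof of Lemma \ref{stab}}

The lemma is clear for $n=2$, so let $n\ge3$. The braids
\begin{equation}\label{gens}
\sigma_1,\quad \sigma_2\sigma_1^2\sigma_2,\quad \sigma_3,\ \dots,\ \sigma_{n-1}
\end{equation}
commute with $\tau_1$. For the second of them this is the computation
\[
\sigma_2\sigma_1\,(\sigma_1\sigma_2\tau_1)
=(\sigma_2\sigma_1\tau_2)\,\sigma_1\sigma_2
=\tau_1\,\sigma_2\sigma_1\sigma_1\sigma_2,
\]
and for the others it is a defining relation. Replacing each $\tau_i$ by
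$\sigma_i$ shows that they also commute with $\sigma_1$. It remains to recall
why the braids \eqref{gens} generate the stabilizer of $c_1$.

Cut $D$ along $c_1$ into a twice-punctured disk $\Delta$ and a punctured
annulus $E$. A braid that fixes $c_1$ is represented by a homeomorphism that
is the identity on $\partial\Delta$. It is therefore the product of an
element of $\Mod(\Delta)=\langle\sigma_1\rangle$ and an element of $\Mod(E)$.
Capping the inner boundary of $E$ with a once-punctured disk gives an exact
sequence \cite[Proposition 3.19]{FM}
\[
1\longrightarrow\langle T_{c_1}\rangle\longrightarrow\Mod(E)
\longrightarrow K\longrightarrow1,
\]
where $K\subset B_{n-1}$ consists of the braids that fix the first puncture.

The group $K$ is generated by $\sigma_1^2,\sigma_2,\dots,\sigma_{n-2}$.
Indeed, the subgroup that these generate contains the standard generators
$(\sigma_{j-1}\cdots\sigma_{i+1})\sigma_i^2(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}$
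of $PB_{n-1}$, and it realizes every permutation that fixes $1$. These
generators of $K$ lift to $\Mod(E)$ as the Dehn twist around $[1,3]$ and the
half twists $\sigma_3,\dots,\sigma_{n-1}$. In $B_n$, that Dehn twist equals
$\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2$, and $T_{c_1}=\sigma_1^2$. So the
image of $\Mod(E)$ in $B_n$ lies in the group generated by \eqref{gens}.
\qed

\medskip
This completes the proof of Theorem \ref{main}.

\section{Artin groups of type FC}

Let $(W,S)$ be a Coxeter system of finite rank, and let $A$ be its Artin
group, with generators $\sigma_s$, $s\in S$. The \emph{singular Artin monoid}
$SA$ is obtained from $A$ by adjoining generators $\tau_s$. The relations are
$\sigma_s\tau_s=\tau_s\sigma_s$, $\tau_s\tau_t=\tau_t\tau_s$ if $m_{st}=2$,
and $w\tau_s=\tau_{s'}w$ for each defining relation of $A$ written in the
form $w\sigma_s=\sigma_{s'}w$. The map $\eta\colon SA\to\Z[A]$ is defined as
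before. The group $A$ has \emph{type FC} if every subset of $S$ on which all
$m_{st}$ are finite generates a finite subgroup of $W$. This holds, for
example, when $W$ is finite.

\begin{thm}
If $A$ has type FC, then $\eta\colon SA\to\Z[A]$ is injective.
\end{thm}

\begin{proof}
Let $\CC$ now be the set of conjugates of the $\sigma_s$, on which $A$ acts
by conjugation. We use two results from \cite{GP}, the second due to Godelle.
\begin{itemize}
\item For $a=g\sigma_sg^{-1}\in\CC$, the element $\hat a=g\tau_sg^{-1}$
depends only on $a$. If $a,b\in\CC$ commute, then so do $\hat a$ and $\hat b$
\cite[Proposition 3.1]{GP}.
\item An element of $A$ that commutes with a nonzero power of $a\in\CC$
commutes with $a$ \cite[Corollary 3.4]{GP}.
\end{itemize}
Put $T_a=a^2$ and $\delta_a=a\hat a$, and say that $a$ and $b$ cross if they
do not commute. Replace $PB_n$ by $PA=\ker(A\to W)$, which is generated by
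the $T_a$. Replace the pair enclosed by $a$ by the image $\bar a$ of $a$ in
the set $R$ of reflections of $W$. The first result gives Lemma \ref{delta},
and the second gives (C2).

For (C4), recall that $\sigma_s\mapsto(e_s,s)$ defines a homomorphism
$A\to(\bigoplus_{r\in R}\Z e_r)\rtimes W$. It sends $T_a$ to
$(2e_{\bar a},1)$, and we let $\lk_r$ be half of its $e_r$-coordinate on
$PA$.

For (C3), let $M$ be the monoid with generators $x_a$, $a\in\CC$, and
relations $x_ax_b=x_bx_a$ whenever $ab=ba$ and $\bar a\ne\bar b$. The
relations of $SA$ show that $\tau_s\mapsto x_{\sigma_s}$ extends the identity
of $A$ to a homomorphism $SA\to M\rtimes A$. It sends $\hat a$ to $x_a$. If
$a$ and $b$ are distinct and commute, it follows that $x_ax_b=x_bx_a$ in $M$.
So some defining relation of $M$ applies to the word $x_ax_b$, which means
that $\bar a\ne\bar b$.

The proofs of Theorems \ref{key} and \ref{main} use only Lemma \ref{delta},
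(C2)--(C4) and the grading, so they apply without change.
\end{proof}

\end{document}
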